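\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\hf}{\hat f}
\newcommand{\hg}{\hat g}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Product formulas for truncated shapes]
{Product formulas and prime factors for\\ standard Young tableaux of truncated shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product formula is proved for the number of standard Young tableaux of a rectangle with any number of equal square notches along its NE corner. Further product formulas, for squares and shifted staircases, settle both conjectures of Adin, King and Roichman. In the other direction, truncating rectangles by a non-square rectangle, or by two unequal notches, is shown to produce prime factors larger than the size of the shape.
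\end{abstract}

\maketitle

\section{Introduction}

Call a shape \emph{smooth} if the number of its standard Young tableaux has no prime factor larger than the number of its cells. Ordinary and shifted shapes are smooth, by the hook length formulas, but deleting cells from the NE corner usually appears to destroy this property. Adin, King and Roichman~\cite{AKR} found exceptions. They proved product formulas for rectangles and shifted staircases truncated by a square, or by a square minus its corner cell. They conjectured an explicit formula for the shape $(n^n)\setminus(2)$, and also conjectured that large squares and shifted staircases remain smooth when truncated by $(k^{k-1})$ or by $(k^{k-2},k-1)$. Finally, they asked which truncated shapes are smooth.

This paper has three main results. First, their formula for a rectangle truncated by a square minus a cell is extended from one such notch to any number of equal notches (Theorem~\ref{t.selberg}). When the rectangle is a square, it is also extended to two notches of arbitrary sizes (Theorem~\ref{t.two}). Second, both conjectures are proved, with explicit formulas in all cases (Corollaries~\ref{c.near}, \ref{c.shifted}, \ref{c.square} and~\ref{c.domino}). Third, a converse is proved. If $\kappa$ is an $a\times b$ rectangle with $a,b\ge2$, with or without its corner cell, then all large rectangles truncated by $\kappa$ are smooth if and only if $a=b$. Likewise, notches of monotone sizes give smooth shapes in all large rectangles if and only if the sizes are equal (Corollary~\ref{c.iff}). A characterization for arbitrary $\kappa$ is not obtained.

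\smallskip

The closest other work is that of Panova~\cite{Panova}, who independently treated some of the shapes in~\cite{AKR} and proved a product formula for a rectangle truncated by a staircase. The latter is the case of Theorem~\ref{t.selberg} in which all notches have size $1$. Sun~\cite{Sun1,Sun2} evaluated further truncated shapes by multiple integrals, and Kim and Oh~\cite{KO} interpreted the Selberg integral in terms of Young books. See~\cite{AR} for a survey.

\smallskip

Section~\ref{sec:basic} fixes notation and lists the classical formulas needed. Section~\ref{sec:idea} introduces the collapsing of a diagonal, which is applied to notched rectangles in Section~\ref{sec:notched}. Section~\ref{sec:conj} completes the proof of the conjectures, Section~\ref{sec:primes} proves the converse, and Section~\ref{sec:final} describes what remains open.

\section{Preliminaries and Classical Formulas}\label{sec:basic}

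A \emph{shape} $\zeta$ is a finite set of cells $(i,j)$, in matrix coordinates, ordered componentwise. A \emph{standard Young tableau} (SYT) is an order preserving bijection $\zeta\to\{1,\ldots,|\zeta|\}$. As in~\cite{AKR}, $(n^m)$ is the rectangle with $m$ rows and $n$ columns, $[n]=(n,n-1,\ldots,1)$, and $\zeta\setminus\kappa$ is obtained by removing the last $\kappa_i$ cells of row $i$, for each $i$. The number of SYT is written $f^\zeta$ for left-justified shapes and $g^\zeta$ for shifted ones. The partition $\mu\cup\la$ consists of the parts of $\mu$ and those of $\la$. In a formula for a number of SYT, $N$ denotes the size of the shape.

\emph{Reflection} will mean reflection in a SW--NE line. It reverses the order, so that
\begin{equation}\label{e.reflect}
f^{(n^m)\setminus\kappa}=f^{(m^n)\setminus\kappa'},\qquad g^{[n]\setminus\kappa}=g^{[n]\setminus\kappa'},
\end{equation}
where $\kappa'$ is the conjugate of $\kappa$.

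A \emph{filling} of $\zeta$ is an order preserving map $\zeta\to(0,1)$. The set of fillings has volume $\hf^\zeta:=f^\zeta/|\zeta|!$, or $\hg^\zeta:=g^\zeta/|\zeta|!$ in the shifted case~\cite{Stanley}. The \emph{density} of some given cells is the volume of the set of fillings with prescribed entries in these cells, as a function of those entries. Its integral is $\hf^\zeta$ or $\hg^\zeta$. We write
$$
F_n:=\prod_{i=0}^{n-1}i!,\qquad \Delta(z):=\prod_{i<j}(z_j-z_i),\qquad n!!:=n(n-2)(n-4)\cdots,
$$
with $0!!=1$.

\begin{proposition}\label{p.classical}{\rm (The Frobenius--Young and Schur formulas; see~\cite[\S2]{AKR})}
For a partition, respectively a strict partition, $\la=(\la_1,\ldots,\la_r)$,
$$
\hf^\la=\frac{\prod_{i<j}(\la_i-\la_j-i+j)}{\prod_i(\la_i+r-i)!},\qquad
\hg^\la=\frac1{\prod_i\la_i!}\prod_{i<j}\frac{\la_i-\la_j}{\la_i+\la_j}.
$$
Zero parts are allowed in the first formula. In particular, $\hf^{(n^m)}=F_mF_n/F_{m+n}$.
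\end{proposition}

\begin{proposition}\label{p.DA}{\rm (The Dixon--Anderson integral; see~\cite{FW})}
For $x_0<\cdots<x_r$ and $c_0,\ldots,c_r>0$,
$$
\int\limits_{x_0<u_1<x_1<\cdots<u_r<x_r}\Delta(u)\prod_{i,j}|u_i-x_j|^{c_j-1}\,du
=\frac{\prod_j\Gamma(c_j)}{\Gamma(\sum_jc_j)}\prod_{i<j}(x_j-x_i)^{c_i+c_j-1}.
$$
\end{proposition}

\begin{proposition}\label{p.Selberg}{\rm (The Selberg integral; see~\cite{FW})}
For $a,b\ge0$ and $\gamma>0$, the integral of $\Delta(t)^{2\gamma}\prod_jt_j^a(1-t_j)^b$ over $0<t_1<\cdots<t_s<1$ equals
$$
\prod_{j=0}^{s-1}\frac{\Gamma(a+1+j\gamma)\,\Gamma(b+1+j\gamma)\,\Gamma((j+1)\gamma)}{\Gamma(a+b+2+(s+j-1)\gamma)\,\Gamma(\gamma)}.
$$
\end{proposition}

The next evaluation is also known; see~\cite{KL} for a more general one.

\begin{proposition}\label{p.J}
For nonnegative integers $a,b,c$, the integral
$$
J(a,b,c):=\int_{0<u<t<1}(u(1-u))^a\,(t(1-t))^b\,(t-u)^c\,du\,dt
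$$
has the value
$$
J(a,b,c)=\frac{a!\,b!\,c!\,(a+b+c+1)!}{c!!\,(2a+c+1)!!\,(2b+c+1)!!\,(2a+2b+c+2)!!}.
$$
\end{proposition}

\begin{proof}
Put $C=a+b+c+2$, $D=a+c+2$ and $E=a+2b+c+3$. Expanding $(1-u)^a$ and evaluating two beta integrals gives
$$
J(a,b,c)=\frac{a!\,b!\,c!\,\Gamma(C)}{\Gamma(D)\Gamma(E)}\;{}_3F_2(-a,a+1,C;D,E;1).
$$
Since $D+E=2C+1$, Whipple's theorem~\cite[\S3.4]{Bailey} sums the series to
$$
\frac{2^{1-2C}\pi\,\Gamma(D)\Gamma(E)}
{\Gamma(\frac{D-a}2)\Gamma(\frac{D+a+1}2)\Gamma(\frac{E-a}2)\Gamma(\frac{E+a+1}2)}.
$$
Now $\Gamma(1+x/2)=2^{-x/2}x!!$ for even $x$, with an extra factor $\sqrt{\pi/2}$ for odd $x$. Exactly two of the four values of $x$ that occur are odd, and the formula follows.
\end{proof}

Let $\bk=(k_1,\ldots,k_s)$ be a sequence of positive integers. Throughout, $K_i:=k_1+\cdots+k_i$ and $K:=K_s$. Define the partition $\kappa=\kappa(\bk)$ by
$$
\kappa_j=\begin{cases}K-K_{i-1}&\text{if } K_{i-1}<j<K_i,\\ K-K_{i-1}-1&\text{if } j=K_i.\end{cases}
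$$
For $m,n\ge K$, the shape $(n^m)\setminus\kappa(\bk)$ can be described as follows. Along the diagonal
$$
d_j:=(j,\,n-K+j)\qquad(1\le j\le K)
$$
place square blocks $B_1,\ldots,B_s$ of sides $k_1,\ldots,k_s$. Delete these blocks and everything to their right, but keep the SW corner cell $p_i$ of each block. We say that the rectangle has \emph{notches} of sizes $k_1,\ldots,k_s$, and call the cells $p_i$ its \emph{pivots}.

\begin{example}\rm
We have $\kappa(k)=(k^{k-1},k-1)$, $\kappa(1^s)=[s-1]$ and $\kappa(k-1,1)=(k^{k-2},k-1)$. Also $\kappa(3,3)=(6,6,5,3,3,2)$, and the shape $(7^7)\setminus\kappa(3,3)$, with its pivots in black, is
$$
\setlength{\arraycolsep}{1pt}\renewcommand{\arraystretch}{0.75}
\begin{array}{ccccccc}
\square\\
\square\\
\square&\blacksquare\\
\square&\square&\square&\square\\
\square&\square&\square&\square\\
\square&\square&\square&\square&\blacksquare\\
\square&\square&\square&\square&\square&\square&\square
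\end{array}
$$
\end{example}

\section{Pivoting and Collapsing}\label{sec:idea}

We first recall the pivoting method of~\cite{AKR}, in the language of fillings. Fix a cell of $\zeta$ with entry $t$. Let $\sigma$ be the set of cells with smaller entries, and let $\tau$ be the reflection of the set of cells with larger entries. Sorting the fillings according to $\sigma$ shows that the density of the cell is
\begin{equation}\label{e.pivot}
\sum_\sigma\hf^\sigma\hf^\tau\,t^{|\sigma|}(1-t)^{|\tau|}.
\end{equation}
Integration over $t$ gives $f^\zeta=\sum_\sigma f^\sigma f^\tau$. The same holds with $g$ in place of $f$.

To handle several pivots at once, we start from the density of a whole diagonal and let its entries coalesce in groups. The following lemma is essentially known (compare~\cite{BR,KO,Marchal}); a proof is included to fix the constants.

\begin{lemma}\label{l.diagonal}\
\begin{itemize}
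\item[(i)] In the triangle of cells of a $k\times k$ square weakly below (or weakly above) its main diagonal, the density of the diagonal is $\Delta(z)/F_k$.
\item[(ii)] For $m,n\ge K\ge1$, the density of $d_1,\ldots,d_K$ in $(n^m)\setminus[K-1]$ is
$$
W(z)=\frac{F_{m-K}F_{n-K}}{F_{m+n-K}}\,\Delta(z)\prod_{j=1}^Kz_j^{n-K}(1-z_j)^{m-K}.
$$
\end{itemize}
Here $z$ is any increasing sequence in $(0,1)$ of the appropriate length.
\end{lemma}

\begin{proof}
The entries of adjacent diagonals interlace. Thus (i) follows by induction from Proposition~\ref{p.DA} with all $c_j=1$.

For (ii) we may assume, by reflection, that $m\le n$. If $K=m$, the claim is that
$$
W(z)=\det\left(\frac{z_j^{\,n-m+i-1}}{(n-m+i-1)!}\right)_{i,j=1}^m.
$$
For $n=m$ this is (i). Increasing $n$ by $1$ replaces $W$ by its integral over $0<u_1<z_1<\cdots<u_m<z_m$. After column operations, this integrates each matrix entry from $0$ to $z_j$, as required.

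Now use downward induction on $K$. If $K<m$, the density for $K$ is the integral of the density for $K+1$ over $0<u_1<z_1<\cdots<z_K<u_{K+1}<1$. Proposition~\ref{p.DA}, with $x=(0,z_1,\ldots,z_K,1)$ and $c=(n-K,1,\ldots,1,m-K)$, gives the stated value.
\end{proof}

\begin{theorem}\label{t.collapse}
For $m,n\ge K$ and $0<t_1<\cdots<t_s<1$, the density of the pivots in $(n^m)\setminus\kappa(\bk)$ is
$$
\frac{F_{m-K}F_{n-K}}{F_{m+n-K}}\,
\prod_{i=1}^sF_{k_i}\,t_i^{k_i(n-K)}(1-t_i)^{k_i(m-K)}\prod_{i<j}(t_j-t_i)^{k_ik_j}.
$$
\end{theorem}

\begin{proof}
Denote the density by $V(t)$, and let $\zeta_0$ be the shape with its pivots removed. The cells immediately to the left of $B_i$, if any, form a column ending at the left neighbor of $p_i$. The cells immediately below $B_i$, if any, form a row starting at the lower neighbor of $p_i$. Hence $V(t)$ is the volume of the set of fillings of $\zeta_0$ in which, for every $i$, all the former cells have entries less than $t_i$ and all the latter have entries greater than $t_i$.

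The shape $(n^m)\setminus[K-1]$ is the disjoint union of $\zeta_0$ and the lower triangles of the blocks $B_i$. Prescribe its diagonal entries $z_1<\cdots<z_K$ so that the group $z^{(i)}$ of those in $B_i$ lies within $\delta$ of $t_i$. By Lemma~\ref{l.diagonal}(i), the fillings of the triangles have volume $\prod_i\Delta(z^{(i)})/F_{k_i}$. In each of them, all entries of the $i$-th triangle are within $\delta$ of $t_i$.

Fix such a filling of the triangles. The set of compatible fillings of $\zeta_0$ differs from the set described in the first paragraph only in fillings having an entry within $\delta$ of some $t_i$. Its volume is therefore $V(t)+O(\delta)$, uniformly. It follows that
$$
V(t)=\lim_{\delta\to0}\ W(z)\prod_{i=1}^s\frac{F_{k_i}}{\Delta(z^{(i)})}.
$$
Since $\Delta(z)/\prod_i\Delta(z^{(i)})\to\prod_{i<j}(t_j-t_i)^{k_ik_j}$, Lemma~\ref{l.diagonal}(ii) completes the proof.
\end{proof}

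The same confluent limit of the Vandermonde determinant underlies Sinclair's work~\cite{Sinclair} on ensembles whose exponent is a perfect square.

\section{Notched Rectangular Shapes}\label{sec:notched}

There are two cases in which we can integrate the density of Theorem~\ref{t.collapse} in closed form. The first is that of equal notches.

\begin{theorem}\label{t.selberg}
Let $k,s\ge1$, $K=ks$ and $m,n\ge K$. Put $a=k(n-K)$, $b=k(m-K)$ and $\gamma=k^2/2$. The number of SYT of the rectangle $(n^m)$ with $s$ notches of size $k$ is
$$
N!\,\frac{F_{m-K}F_{n-K}F_k^{\,s}}{F_{m+n-K}}
\prod_{j=0}^{s-1}\frac{\Gamma(a+1+j\gamma)\,\Gamma(b+1+j\gamma)\,\Gamma((j+1)\gamma)}{\Gamma(a+b+2+(s+j-1)\gamma)\,\Gamma(\gamma)},
$$
where $N=mn-k^2\binom{s+1}2+s$. This shape is smooth.
\end{theorem}

\begin{proof}
The formula follows from Theorem~\ref{t.collapse} and Proposition~\ref{p.Selberg}. For smoothness, note that
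$$
N=(m-K)(n-K)+s(a+b)+k^2\binom s2+s.
$$
If $s=1$, the last product in the formula is $a!\,b!/(a+b+1)!$ and $F_k$ divides $F_{m+n-k}$, so the claim is clear.

Let $s\ge2$. For $x\ge1$ with $2x\in\mathbb Z$, the number $\Gamma(x)$ is a divisor of $(2x-2)!$, up to powers of $2$ and $\sqrt\pi$. In the numerator, the factor $\Gamma((j+1)\gamma)$ cancels for $j=0$ and equals $(k^2-1)!$ for $j=1$. Every other factor $\Gamma(x)$ there has $2x-2\le N$. Since $2$, $k^2$, $m-K$ and $n-K$ are all at most $N$, no larger prime occurs.
\end{proof}

The case $s=1$ is~\cite[Corollary 5.6]{AKR} and~\cite[Theorem 3]{Panova}. The case $k=1$ covers the shapes of~\cite[Theorem 2]{Panova}, and so does $k=2$ for staircases of even length. The first new case is $k=3$, $s=2$. For instance, the shape of size $24$ drawn in Section~\ref{sec:basic} has
$$
169884=2^2\cdot3^3\cdot11^2\cdot13
$$
standard Young tableaux.

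\smallskip

In a square, two notches need not be equal.

\begin{theorem}\label{t.two}
Let $k,l\ge1$ and $n=k+l+r$ with $r\ge0$. Then
$$
f^{(n^n)\setminus\kappa(k,l)}=N!\,\frac{F_r^{\,2}F_kF_l}{F_{n+r}}\,J(kr,\,lr,\,kl),
$$
where $N=r^2+2(k+l)r+kl+2$ and $J$ is the product in Proposition~\ref{p.J}. This shape is smooth.
\end{theorem}

\begin{proof}
Integrate the density in Theorem~\ref{t.collapse}. The largest factorial in the numerator of $J$ is $((k+l)r+kl+1)!$, which divides $N!$. Also $r,k,l\le N$.
\end{proof}

Notches of sizes $k-1$ and $1$ give the first of the four families conjectured to be smooth in~\cite[\S6]{AKR}.

\begin{corollary}\label{c.near}
For $n\ge k\ge2$, the shape $(n^n)\setminus(k^{k-2},k-1)$ is smooth, and its number of SYT is
$$
N!\,\frac{F_{n-k}^{\,2}F_{k-1}}{F_{2n-k}}\,J\bigl((k-1)(n-k),\,n-k,\,k-1\bigr).
$$
\end{corollary}

For example, $f^{(4^4)\setminus(3,2)}=11!\,J(2,1,2)/F_5=33$.

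\section{Truncated Shifted Staircase and Square Shapes}\label{sec:conj}

The other three families will follow from analogues of the two main summations of~\cite{AKR}, in which one of the two shapes in each term has an extra row.

Fix $m\ge0$ and let $R:=((m+1)^m)$. For a strict partition $\la\subseteq[m]$, or a partition $\la\subseteq R$, let $\la^c$ be the reflection of the complement of $\la$ in $[m]$, respectively in $R$. For $\mu=(\mu_1,\ldots,\mu_k)$ put $\mu^+:=(\mu_1+1,\ldots,\mu_k+1)$.

\begin{proposition}\label{p.AKR}{\rm \cite[Lemmas 4.2, 4.4, 5.2 and 5.4]{AKR}}
If $\mu_1>\cdots>\mu_k>m$, then the ratio
$\hg^{\mu\cup\la}\hg^{\mu\cup\la^c}/(\hg^\la\hg^{\la^c})$
is independent of $\la\subseteq[m]$. If $\mu_1\ge\cdots\ge\mu_k\ge m$, then the ratio
$\hf^{\mu^+\cup\la}\hf^{\mu\cup\la^c}/(\hf^\la\hf^{\la^c})$
is independent of $\la\subseteq R$.
\end{proposition}

\begin{lemma}\label{l.row}
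For an integer $z>m$ and $0<t<1$, let
$$
H_z(t):=\int_0^t\frac{(u(1-u))^m}{m!}\cdot\frac{(t-u)^{z-m-1}}{(z-m-1)!}\,du.
$$
Then
\begin{align*}
\sum_{\la\subseteq[m]}\hg^{(z)\cup\la}\,\hg^{\la^c}\,t^{z+|\la|}(1-t)^{|\la^c|}&=\hg^{[m]}H_z(t),\\
\sum_{\la\subseteq R}\hf^{(z)\cup\la}\,\hf^{\la^c}\,t^{z+|\la|}(1-t)^{|\la^c|}&=\hf^{R}H_z(t).
\end{align*}
\end{lemma}

\begin{proof}
The first sum is the volume of the set of fillings of the shifted shape $(z)\cup[m]$ whose first row has all entries less than $t$, sorted by the set of cells with entries less than $t$. This shape is $[m+1]$ with a chain of $z-m-1$ cells attached to its NE corner. If the corner has entry $u<t$, the chain contributes $(t-u)^{z-m-1}/(z-m-1)!$. It therefore suffices to show that the NE corner of $[m+1]$ has density $\hg^{[m]}(u(1-u))^m/m!$.

This is clear for $m=0$. For $m\ge1$, apply~\eqref{e.pivot} and Proposition~\ref{p.AKR}, with $\mu=(m)$ and with complements taken in $[m-1]$. Evaluating the constant ratio at $\la=\emptyset$ gives the density
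$$
(u(1-u))^m\,\frac{\hg^{[m]}}{m!\,\hg^{[m-1]}}
\sum_{\la\subseteq[m-1]}\hg^\la\hg^{\la^c}u^{|\la|}(1-u)^{|\la^c|}.
$$
The last sum is the volume of the set of all fillings of $[m-1]$, namely $\hg^{[m-1]}$. This proves the first identity.

For the second, argue in the same way with $(z)\cup R$. By Lemma~\ref{l.diagonal}(ii) with $K=1$, the NE corner of a square of side $m+1$ has density
$$
\frac{F_m^2}{F_{2m+1}}(u(1-u))^m=\hf^R\,\frac{(u(1-u))^m}{m!},
$$
as required.
\end{proof}

For an integer $b\ge0$, set $\Phi_m(b,z):=\int_0^1(t(1-t))^bH_z(t)\,dt$. By Proposition~\ref{p.J},
\begin{equation}\label{e.Phi}
\Phi_m(b,z)=\frac{z!\,b!\,(b+z)!}{(z-m-1)!!\,(z+m)!!\,(2b+z-m)!!\,(2b+z+m+1)!!}.
\end{equation}

\begin{theorem}\label{t.row}\
\begin{itemize}
\item[(i)] If $z>\mu_1>\cdots>\mu_k>m$ and $N=z+2|\mu|+\binom{m+1}2+1$, then
$$
\sum_{\la\subseteq[m]}g^{(z)\cup\mu\cup\la}\,g^{\mu\cup\la^c}
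=N!\,\hg^{(z)\cup\mu}\,\hg^{\mu\cup[m]}\,\Phi_m(|\mu|,z).
$$
\item[(ii)] If $z>\mu_1\ge\cdots\ge\mu_k\ge m$ and $N=z+k+2|\mu|+m(m+1)+1$, then
$$
\sum_{\la\subseteq R}f^{(z)\cup\mu^+\cup\la}\,f^{\mu\cup\la^c}
=N!\,\hf^{(z)\cup\mu^+}\,\hf^{\mu\cup(m^{m+1})}\,\Phi_m(|\mu|,z+k).
$$
\end{itemize}
Neither sum has a prime factor larger than $N$.
\end{theorem}

\begin{proof}
(i) By Schur's formula, adding the part $z$ to either $\mu\cup\la$ or $\la$ multiplies $\hg$ by $\prod_j(z-\la_j)/(z+\la_j)$, times a factor independent of $\la$. Together with Proposition~\ref{p.AKR}, this gives
$$
\hg^{(z)\cup\mu\cup\la}\,\hg^{\mu\cup\la^c}=C\,\hg^{(z)\cup\la}\,\hg^{\la^c},
\qquad C=\frac{z!\,\hg^{(z)\cup\mu}\,\hg^{\mu\cup[m]}}{\hg^{[m]}},
$$
where $C$ is found by taking $\la=\emptyset$. The two shapes in each term have total size $N-1$. By the beta integral, the sum therefore equals
$$
N!\,C\int_0^1(t(1-t))^{|\mu|}\sum_{\la\subseteq[m]}\hg^{(z)\cup\la}\hg^{\la^c}t^{z+|\la|}(1-t)^{|\la^c|}\,dt.
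$$
By Lemma~\ref{l.row}, this is
$$
N!\,\hg^{(z)\cup\mu}\,\hg^{\mu\cup[m]}\cdot\frac{z!\,J(m,|\mu|,z-m-1)}{m!\,(z-m-1)!},
$$
and the last fraction is the right-hand side of~\eqref{e.Phi} with $b=|\mu|$.

(ii) By the Frobenius--Young formula, adding the part $z$ to $\mu^+\cup\la$, or the part $z+k$ to $\la$, multiplies $\hf$ by $\prod_{j=1}^m(z+k-\la_j+j)$, times a factor independent of $\la$. Hence
$$
\hf^{(z)\cup\mu^+\cup\la}\,\hf^{\mu\cup\la^c}
=\frac{(z+k)!\,\hf^{(z)\cup\mu^+}\hf^{\mu\cup(m^{m+1})}}{\hf^R}\;\hf^{(z+k)\cup\la}\,\hf^{\la^c}.
$$
Continue as in (i), with $z+k$ in place of $z$.

In both formulas, the numerators given by Proposition~\ref{p.classical} and~\eqref{e.Phi} are products of integers not exceeding $N$. This proves the last assertion.
\end{proof}

\noindent\emph{Normalization.} In Theorem~\ref{t.row} and below, $\Phi_m(b,z)$ stands for the right-hand side of~\eqref{e.Phi}. It includes the factor $z!$ from the constant $C$, so the integral introducing it must be read with this factor:
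$$
\Phi_m(b,z)=z!\int_0^1(t(1-t))^bH_z(t)\,dt.
$$

\begin{corollary}\label{c.shifted}
Let $k\ge2$ and $m\ge0$. In each of the two cases
\begin{itemize}
\item[(i)] $\kappa=(k^{k-2},k-1)$, \ $n=m+2k-1$, \ $z=m+k$, \ $\mu=(m+k-1,\ldots,m+1)$;
\item[(ii)] $\kappa=(k^{k-1})$, \ $n=m+2k+1$, \ $z=m+k+2$, \ $\mu=(m+k+1,\ldots,m+3,m+1)$,
\end{itemize}
the truncated shifted staircase $[n]\setminus\kappa$ is smooth, and
$$
g^{[n]\setminus\kappa}=N!\,\hg^{(z)\cup\mu}\,\hg^{\mu\cup[m]}\,\Phi_m(|\mu|,z).
$$
\end{corollary}

\begin{proof}
By~\eqref{e.reflect} we may truncate by $\kappa'$ instead; this is $((k-1)^{k-1},k-2)$ in case (i) and $((k-1)^k)$ in case (ii). Regard $[n]$ as $\{(i,j):1\le i\le j\le n\}$, and pivot at $(k,m+k+1)$, respectively $(k+1,m+k+2)$.

No cell is strictly NE of the pivot. The cells that precede it in the order form $(z)\cup\mu$, those that follow it form the reflection of $\mu$, and those strictly SW of it form a copy of $[m]$. Thus the pairs $(\sigma,\tau)$ in~\eqref{e.pivot} are exactly $((z)\cup\mu\cup\la,\ \mu\cup\la^c)$ for $\la\subseteq[m]$. Apply Theorem~\ref{t.row}(i).
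\end{proof}

For example, $g^{[6]\setminus(3,2)}=48$ and $g^{[6]\setminus(2)}=1650$.

\begin{corollary}\label{c.square}
Let $k\ge2$, $m\ge0$ and $n=m+k+1$. The shape $(n^n)\setminus(k^{k-1})$ is smooth, and its number of SYT is
$$
N!\,\hf^{((m+2)^k,\,m+1)}\,\hf^{((m+1)^{k-1},\,m^{m+2})}\,\Phi_m(mk+k-1,\,m+k+2).
$$
\end{corollary}

\begin{proof}
Truncate by $((k-1)^k)$ instead, and pivot at $(k+1,m+2)$. The cells strictly SW of the pivot form a copy of $R$. The pairs $(\sigma,\tau)$ are those of Theorem~\ref{t.row}(ii), with $z=m+2$ and $\mu=((m+1)^{k-1},m)$.
\end{proof}

This completes the proof of the smoothness conjecture. The case $k=2$ gives the explicit formula proposed in~\cite[Conjecture 6.1]{AKR}.

\begin{corollary}\label{c.domino}
For $n\ge2$,
$$
f^{(n^n)\setminus(2)}=\frac{6\,(n^2-2)!\,(3n-4)!^2}{(6n-8)!\,(2n-2)!\,(n-2)!^2}\cdot\frac{F_{n-2}^2}{F_{2n-4}}.
$$
\end{corollary}

\begin{proof}
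For $n=2$ both sides equal $1$. For $n=m+3$, the three factors following $N!$ in Corollary~\ref{c.square} are
$$
\frac6{(m+1)!\,(m+3)!\,(m+4)!},\qquad
\frac{(m+1)\,(m+3)!}{(2m+3)!}\cdot\frac{F_{m+1}^2}{F_{2m+2}},
$$
and
$$
\frac{(m+4)!\,(2m+1)!\,(3m+4)!\,(3m+5)!}{6\,(m+2)!\,(2m+3)!\,(6m+8)!}.
$$
Multiply them, using $(3m+4)!/(6m+8)!=6(2m+3)(3m+5)!/(6m+10)!$.
\end{proof}

\section{Large Prime Factors}\label{sec:primes}

For fixed $m$, the integral of the density in Theorem~\ref{t.collapse} is a ratio of factorials times a rational function of $n$. We shall show that an asymmetry of the truncation forces this rational function to have a zero outside $\mathbb Q$. The following theorem then supplies large primes.

\begin{proposition}\label{p.Erdos}{\rm (Nagell, Erd\H os; see~\cite{Erdos})}
If $u\in\mathbb Z[x]$ is irreducible of degree at least $2$, then the largest prime factor of $u(1)u(2)\cdots u(X)$, divided by $X$, tends to infinity with $X$.
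\end{proposition}

Fix $\bk=(k_1,\ldots,k_s)$. Fix also a homogeneous polynomial $P\in\mathbb Z[t_1,\ldots,t_s]$ of degree $d$, which depends only on the differences of the variables and is positive for $t_1<\cdots<t_s$. Constants may depend on $\bk$ and $P$. For a positive integer $\beta$ and for $\alpha\ge0$, let
$$
Z_\beta(\alpha):=\int_{0<t_1<\cdots<t_s<1}P(t)\prod_{j=1}^st_j^{k_j\alpha}(1-t_j)^{k_j\beta}\,dt.
$$

\begin{lemma}\label{l.height}
Let $L=K\beta+d+s$. Then
$$
Z_\beta(\alpha)=\frac{U_\beta(\alpha)\prod_j(k_j\beta)!}{\prod_{j=1}^s\prod_{c=1}^L(K_j\alpha+c)},
$$
where $U_\beta\in\mathbb Z[\alpha]$ is nonzero and has leading coefficient between $1$ and $C^\beta$, for a constant $C>1$.
\end{lemma}

\begin{proof}
Divide $Z_\beta$ by $\prod_j(k_j\beta)!$, expand $P$ into monomials, and integrate over $t_1,\ldots,t_s$ in turn, using
$$
\int_0^tu^{a-1}\frac{(1-u)^b}{b!}\,du=\sum_{i=0}^b\frac{t^{a+i}}{a(a+1)\cdots(a+i)}\cdot\frac{(1-t)^{b-i}}{(b-i)!}.
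$$
A product of two divided powers $(1-t)^b/b!$ is an integer multiple of a divided power. In each resulting term, the $j$-th integration contributes to the denominator distinct factors $K_j\alpha+c$ with $1\le c\le L$. Hence $U_\beta\in\mathbb Z[\alpha]$.

The substitution $t_j=1-y_j/\alpha$ and dominated convergence give
$$
\lim_{\alpha\to\infty}\alpha^LZ_\beta(\alpha)=\int_{y_1>\cdots>y_s>0}P(-y)\prod_jy_j^{k_j\beta}e^{-k_jy_j}\,dy.
$$
This limit is positive and at most $e^{O(\beta)}\prod_j(k_j\beta)!$. The leading coefficient of $U_\beta$ is obtained by multiplying it by $\prod_jK_j^L/(k_j\beta)!$.
\end{proof}

From now on $Z_\beta$ is regarded as a rational function on $\mathbb C$. For $v\in\mathbb R^s$ put
$$
G(v):=P(v)\,e^{-\sum_jk_jv_j^2/2},\qquad S(v):=\sum_jk_jv_j^3,\qquad
\omega(v):=\sum_{j:\ v_j<v_{j+1}}K_j.
$$
The vector fields $\sum_j\partial_j$ and $\sum_jv_j^2\partial_j$ are tangent to all the hyperplanes $v_i=v_j$. On each chamber cut out by these hyperplanes, integration by parts therefore has no boundary terms, and gives
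\begin{equation}\label{e.parts}
\int G\sum_jk_jv_j\,dv=0,\qquad
\int e^{-\sum_jk_jv_j^2/2}\sum_j\partial_j(v_j^2P)\,dv=\int SG\,dv.
\end{equation}
Define two polynomials in $q$ by
$$
Q_0(q):=\int_{\mathbb R^s}q^{\omega(v)}G(v)\,dv,\qquad
Q_1(q):=\int_{\mathbb R^s}q^{\omega(v)}S(v)G(v)\,dv.
$$

\begin{lemma}\label{l.saddle}
Let $A$ be an integer with $\xi:=A/\beta\in[\frac14,\frac12]$. Put $\eps=(\beta\xi(1-\xi))^{-1/2}$ and $q=e^{2\pi\ii x}$. The function
$$
E(x):=Z_\beta(x-A)\prod_{j=1}^s(1-q^{K_j})
$$
is entire. There is an entire function $c(x)$ without zeros, depending on $A$ and $\beta$, such that
$$
\frac{E(x)}{c(x)}=Q_0(q)+\ii\eps\,\frac{1+\xi}3\,Q_1(q)+O(\eps^2)
$$
as $\beta\to\infty$, uniformly in $A$ and for $x$ in any bounded set.
\end{lemma}

\begin{proof}
Let $\alpha=x-A$ and $\rho=\xi/(1-\xi)\in[\frac13,1]$, and suppose first that $\operatorname{Im}x>0$. Consider the path that runs along $t=\rho e^{\ii\theta}$ from $\theta=+\infty$ to $\theta=0$, with $t^\alpha=\rho^\alpha e^{\ii\alpha\theta}$, and then along the segment $[\rho,1]$. We may compute $Z_\beta(\alpha)$ with $t_1,\ldots,t_s$ placed in this order on the new path. Indeed, expand the integrand into monomials. Each successive integration then sends $t^{a-1}$ to $t^a/a$, just as on $[0,1]$, because $\operatorname{Im}a>0$ makes $t^a$ decay exponentially at the start of the path.

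Split the integral according to the number $r$ of variables on the circular part. For $j\le r$ write $\theta_j=\pi+y_j+2\pi l_j$, with $-\pi\le y_j<\pi$ and an integer $l_j\ge0$. The integrand depends on $l$ only through the factor $q^{\sum k_jl_j}$. The order of the variables requires $l_j-l_{j+1}\ge1$ if $y_j<y_{j+1}$, and $l_j-l_{j+1}\ge0$ if $y_j>y_{j+1}$. Summing over $l$ gives
$$
q^{\omega(y_1,\ldots,y_r)}\Big/\prod_{j=1}^r(1-q^{K_j}).
$$
Thus $E(x)$ is a sum of $s+1$ integrals, over bounded regions, of entire functions of $x$. This representation consequently holds for all $x$.

On the circle, $|t|^{-\xi}|1-t|\le M:=\rho^{-\xi}(1+\rho)$. On the segment, it is at most $\rho^{-\xi}(1-\rho)\le M/2$. So the terms with $r<s$ are $O(2^{-\beta}M^{K\beta})$.

In the term with $r=s$ we have $t_j=-\rho e^{\ii y_j}$. Put $\varphi(y)=e^{-\ii\xi y}(1-\xi+\xi e^{\ii y})$ and substitute $y=\eps v$. The term becomes
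$$
c(x)\int_{[-\pi/\eps,\,\pi/\eps]^s}q^{\omega(v)}\,
P\!\left(\frac{e^{\ii\eps v}-1}{\ii\eps}\right)
\prod_j\varphi(\eps v_j)^{k_j\beta}\,e^{\ii\eps(k_jx+1)v_j}\,dv,
$$
where the argument of $P$ is taken coordinatewise. Here $c(x)$ is a nonzero constant times $\rho^{Kx}e^{\pi\ii Kx}$, and $|c(x)|$ has exact order $\eps^{d+s}M^{K\beta}$. In particular, the terms with $r<s$ are negligible.

Uniformly in $\xi$, we have $|\varphi(y)|\le e^{-c_0y^2}$ on $[-\pi,\pi]$ for some $c_0>0$. So we may restrict to $|v_j|\le\log\beta$ at a cost of $O(\eps^2)$. In that range
$$
\beta\log\varphi(\eps v_j)=-\frac{v_j^2}2-\ii\eps\,\frac{1-2\xi}6\,v_j^3+O(\eps^2v_j^4).
$$
Apart from $q^{\omega(v)}$, the integrand is therefore $e^{-\sum k_jv_j^2/2}$ times
$$
P+\ii\eps\Bigl(\frac12\sum_j\partial_j(v_j^2P)+xP\sum_jk_jv_j-\frac{1-2\xi}6\,SP\Bigr),
$$
with an error bounded by $\eps^2$ times a fixed polynomial times the same Gaussian. The function $\omega$ is constant on each chamber, so~\eqref{e.parts} applies. Since $\frac12-\frac{1-2\xi}6=\frac{1+\xi}3$, the lemma follows.
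\end{proof}

\begin{proposition}\label{p.irrational}
Suppose that
\begin{equation}\label{e.skew}
\int_{v_1<\cdots<v_s}S(v)G(v)\,dv\ne0.
\end{equation}
Then $U_\beta$ has a root outside $\mathbb Q$ for every sufficiently large $\beta$.
\end{proposition}

\begin{proof}
We first show that $Q_0$ does not divide $Q_1$. The function $\omega$ attains its maximum only on the increasing chamber, and among the chambers it vanishes only on the decreasing one. Let $I_0>0$ and $I_1\ne0$ be the integrals of $G$ and $SG$ over the increasing chamber. Then $Q_0$ and $Q_1$ have the same degree, with leading coefficients $I_0$ and $I_1$. The substitution $v\mapsto-v$ shows that their constant terms are $(-1)^dI_0$ and $-(-1)^dI_1$. So they are not proportional, and $Q_0\nmid Q_1$.

Since $Q_0(0)\ne0$, we can fix $r>0$ such that every root of $Q_0$ has the form $e^{2\pi\ii x_0}$ with $|x_0|<r$. Fix an integer $B>K$ with $(2r+1)\log C/\log B<1/5$, where $C$ is as in Lemma~\ref{l.height}.

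Suppose that $U_\beta$ has only rational roots for infinitely many $\beta$, and consider only these $\beta$. By Gauss's lemma, the product of the denominators of the roots divides the leading coefficient. Hence at most $\beta\log C/\log B$ roots have denominator larger than $B$. Each of them is within distance $r$ of at most $2r+1$ integers. For large $\beta$ we can therefore choose an integer $A\in[\beta/4,\beta/2]$ such that none of them is within distance $r$ of $-A$. All zeros of $E$ in the disc $|x|<r$ then belong to a fixed finite set, namely the rationals in this disc with denominator at most $B$.

Let $x_0$ be a zero of $Q_0(e^{2\pi\ii x})$ in the disc, of multiplicity $\nu$. By Lemma~\ref{l.saddle} and Hurwitz's theorem, $\nu$ zeros of $E$ tend to $x_0$. As they lie in a fixed finite set, they all equal $x_0$ for large $\beta$. Consequently
$$
\frac3{\ii\eps(1+\xi)}\left(\frac{E(x)}{c(x)}-Q_0(e^{2\pi\ii x})\right)
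$$
vanishes at $x_0$ to order at least $\nu$. So does its locally uniform limit $Q_1(e^{2\pi\ii x})$. Thus $Q_0$ divides $Q_1$, a contradiction.
\end{proof}

Condition~\eqref{e.skew} is easy to check when $P$ is a product of differences.

\begin{lemma}\label{l.monotone}
Let $P=\prod_{i<j}(t_j-t_i)^{e_{ij}}$, where $e_{ij}=e_{ji}$ are nonnegative integers, and put
$$
h_j:=\frac1{k_j}\Bigl(2+\sum_{i\ne j}e_{ij}\Bigr).
$$
If $h_1,\ldots,h_s$ is monotone and not constant, then~\eqref{e.skew} holds.
\end{lemma}

\begin{proof}
Here $\sum_j\partial_j(v_j^2P)=P\sum_jk_jh_jv_j$. Let $w_j$ be the integral of $v_jG$ over the increasing chamber. Then $w_1<\cdots<w_s$, and $\sum_jk_jw_j=0$ by~\eqref{e.parts}. Hence $T_j:=\sum_{i\le j}k_iw_i<0$ for $1\le j<s$. By~\eqref{e.parts} again, the integral in~\eqref{e.skew} equals
$$
\sum_jh_jk_jw_j=\sum_{j<s}(h_j-h_{j+1})T_j,
$$
which is nonzero.
\end{proof}

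\begin{theorem}\label{t.primes}
Let $\kappa$ be one of the following partitions:
\begin{itemize}
\item[(i)] $\kappa(\bk)$, where $\bk$ is monotone and not constant;
\item[(ii)] $(b^a)$, where $a,b\ge1$ and $a\ne b$;
\item[(iii)] $(b^{a-1},b-1)$, where $a,b\ge2$ and $a\ne b$.
\end{itemize}
Then, for every sufficiently large $m$, the largest prime factor of $f^{(n^m)\setminus\kappa}$, divided by the size of the shape, is unbounded as $n\to\infty$.
\end{theorem}

\begin{proof}
In each case we find $\bk$ and $P$ satisfying the hypothesis of Lemma~\ref{l.monotone}, such that for $m,n>K$
\begin{equation}\label{e.fZ}
f^{(n^m)\setminus\kappa}=c_\kappa\,N!\,\frac{F_{m-K}F_{n-K}}{F_{m+n-K}}\,Z_{m-K}(n-K),
\end{equation}
where $c_\kappa$ is a positive rational constant.

(i) By Theorem~\ref{t.collapse} we may take $e_{ij}=k_ik_j$. Then $h_j=K-k_j+2/k_j$, which is a strictly decreasing function of $k_j$.

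(ii) Take $\bk=(1^{a+b})$. The shape is $(n^m)\setminus\kappa(\bk)$ with two triangles added, one above the first $a$ pivots and one above the last $b$. By Lemma~\ref{l.diagonal} we may take
$$
P=\Delta(t)\,\Delta(t_1,\ldots,t_a)\,\Delta(t_{a+1},\ldots,t_{a+b}).
$$
Then $h_j=K+a$ for $j\le a$, and $h_j=K+b$ for $j>a$.

(iii) Suppose that $e:=b-a>0$, and take $\bk=(a,1^e)$. The shape is $(n^m)\setminus\kappa(\bk)$ with a triangle added above the last $e$ pivots. By Theorem~\ref{t.collapse} and Lemma~\ref{l.diagonal}(i) we may take
$$
P=\Delta(t_2,\ldots,t_{e+1})^2\prod_{j>1}(t_j-t_1)^a.
$$
Then $h_1=e+2/a<a+2e=h_2=\cdots=h_{e+1}$. If $a>b$, use the reflected construction, with $\bk=(1^{a-b},b)$.

Now fix a large $m$. By Proposition~\ref{p.irrational}, $U_{m-K}$ has an irreducible factor $u$ in $\mathbb Z[\alpha]$ of degree at least $2$. By~\eqref{e.fZ} and Lemma~\ref{l.height}, $f^{(n^m)\setminus\kappa}$ is an integer multiple of $u(n-K)$, divided by an integer whose prime factors are all at most $C'n$, with $C'$ independent of $n$. By Proposition~\ref{p.Erdos}, for every $C''>C'$ there are infinitely many $n$ for which $u(n-K)$ has a prime factor larger than $C''n$. This prime divides $f^{(n^m)\setminus\kappa}$, while the size of the shape is less than $mn$.
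\end{proof}

Combining Theorem~\ref{t.primes} with Theorem~\ref{t.selberg}, and with the product formula~\cite[Corollary 5.7]{AKR} for truncation by a square, gives the following partial answer to~\cite[Question 6.2]{AKR}.

\begin{corollary}\label{c.iff}
Let $\kappa=(b^a)$ with $a,b\ge1$, or $\kappa=(b^{a-1},b-1)$ with $a,b\ge2$. Then $(n^m)\setminus\kappa$ is smooth for all sufficiently large $m$ and $n$ if and only if $a=b$. For a monotone sequence $\bk$, the shape $(n^m)\setminus\kappa(\bk)$ is smooth for all sufficiently large $m$ and $n$ if and only if $\bk$ is constant.
\end{corollary}

In particular, the smoothness in Theorem~\ref{t.two} for $k\ne l$, and in Corollary~\ref{c.square}, does not extend from squares to all rectangles.

\section{Final Remarks and Open Questions}\label{sec:final}

The argument of Section~\ref{sec:primes} gives a necessary condition for every $\kappa$. Choose $K$ with $\kappa\subseteq[K-1]$, and prescribe the entries $z_1<\cdots<z_K$ of the cells $d_j$. Let $V_\kappa(z)$ be the volume of the set of fillings of the cells NE of this diagonal. Sorting these fillings by the relative order of all the entries shows that $V_\kappa$ is a homogeneous polynomial in the differences $z_{j+1}-z_j$, with nonnegative rational coefficients. Hence~\eqref{e.fZ} holds with $\bk=(1^K)$ and with $P$ a multiple of $\Delta V_\kappa$. If all large rectangles truncated by $\kappa$ are smooth, then the integral in~\eqref{e.skew} must vanish. For self-conjugate $\kappa$ it vanishes by symmetry, so this test does not decide those shapes.

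\begin{question}\
\begin{itemize}
\item[(i)] Suppose that $(n^m)\setminus\kappa$ is smooth for all large $m$ and $n$. Must $\kappa$ be a square, or of the form $\kappa(k,\ldots,k)$?
\item[(ii)] Suppose that $(n^n)\setminus(b^a)$, or $[n]\setminus(b^a)$, is smooth for all large $n$, where $a,b\ge1$. Must $|a-b|\le1$?
\end{itemize}
\end{question}

\end{document}
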